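\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\A}[1]{\textup{($\mathcal A$#1)}}
\newcommand{\Ap}[1]{\textup{($\mathcal A'$#1)}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{A short proof of the central limit theorem for Sobol' indices estimated from one sample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the central limit theorem of Da Veiga, Gamboa, Klein, Lagnoux and Prieur for their two kernel estimators of Sobol' indices. It uses moment bounds and Taylor's formula, and needs no Vapnik--Chervonenkis assumption. For the first estimator we obtain the theorem as stated. For the second, the statement is false without a further condition. We identify this condition and prove the theorem in exactly the cases where it holds.
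\end{abstract}

\section{Introduction}

Let $Y=G(V_1,\dots,V_p)$ be a real output of random inputs, and let $X$ collect $d<p$ of these inputs. The share of the variance of $Y$ explained by $X$ is the \emph{closed Sobol' index} \cite{Sobol}
\[
S^X=\frac{T-\E[Y]^2}{\Var(Y)},\qquad T=\E\bigl[\E[Y|X]^2\bigr].
\]
Only $T$ is hard to estimate.

\medskip

Pick-Freeze methods estimate $T$ at rate $\sqrt n$ from a specially designed experiment \cite{Janon}. When the data are an ordinary i.i.d.\ sample, one turns to local averaging. Nearest neighbors reach the rate $\sqrt n$ for $d\le3$ \cite{Devroye}. Doksum and Samarov \cite{DS} used leave-one-out kernel regression in any dimension, for a version of $T$ truncated away from the boundary. Da Veiga, Gamboa, Klein, Lagnoux and Prieur \cite{source} replaced the truncation by two mirror corrections. Their main result, \cite[Theorem 4.1]{source}, states that both resulting estimators of $T$ are asymptotically normal with the efficient variance. All references to that paper are to its arXiv version.

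\medskip

The proof in \cite{source} controls the density estimator uniformly by empirical process theory. It then linearizes the regression estimator, which is a ratio, and studies a $U$-statistic and a remainder. We avoid all three steps. The denominator matters only at the $n$ sample points, where a union bound suffices. It depends only on the inputs, so once we condition on them the ratio is already linear in the noise. A one-line orthogonality computation, in the spirit of Li's work on cross-validation \cite{Li}, then reduces the theorem to a bias--variance bound.

This proves part (i) of \cite[Theorem 4.1]{source} under weaker assumptions. Part (ii) cannot be proved as printed: for $d\ge3$ it fails for a linear model with uniform inputs, whatever the admissible kernel and bandwidth. The same argument proves part (ii) under one explicit extra condition, and we show that this condition is necessary.

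\medskip

Section \ref{sec:setting} fixes the assumptions and Section \ref{sec:est} describes the estimators. The limit theorems are stated in Section \ref{sec:clt} and related to earlier work in Section \ref{sec:comp}. Section \ref{sec:ex} gives the counterexample. The central limit theorem is proved in Appendices \ref{app:prop}--\ref{app:thm}, which rely on nothing from \cite{source}. Appendix \ref{app:rest} contains the converse and the passage from $T$ to $S^X$.

\section{Setting}\label{sec:setting}

\subsection{Model and purpose}

We observe independent copies $(X_i,Y_i)_{1\le i\le n}$ of $(X,Y)$. Put $m(x)=\E[Y|X=x]$ and $\sigma^2(x)=\Var(Y|X=x)$. If $m$ were known, we could estimate $T$ by
\[
T_n^*=\frac1n\sum_{i=1}^n\bigl(2Y_i-m(X_i)\bigr)m(X_i),
\]
an average of i.i.d.\ variables with mean $T$. The goal is to show that estimating $m$ changes this average by $o_\P(n^{-1/2})$.

\subsection{Notation and assumptions}

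Let $Q=[0,1]^d$. As in \cite{source}, $\lfloor s\rfloor$ is the largest integer \emph{strictly} below $s>0$. For a closed box $B$, the class $\mathcal C^s(B)$ consists of the functions with continuous derivatives up to order $\lfloor s\rfloor$, those of order $\lfloor s\rfloor$ being $(s-\lfloor s\rfloor)$-H\"older. These classes decrease with $s$ and are stable under products. The letter $C$ stands for positive constants independent of $n$, of the bandwidth $h$ and of the points of $Q$. We keep the numbering of \cite{source} for the assumptions.

\begin{itemize}
\item[\A1] $X$ takes values in $Q$ and has a density $f$.
\item[\A2] $f\ge c$ on $Q$ for some $c>0$.
\item[\A3] $\sigma^2$ is bounded.
\item[\A4] $f\in\mathcal C^\alpha(Q)$.
\item[\A5] $m\in\mathcal C^\alpha(Q)$.
\item[\A6] The kernel $k$ is bounded and vanishes outside $[0,1]$. It satisfies $\int k=1$ and $\int v^jk(v)\,dv=0$ for $1\le j\le\lfloor\alpha\rfloor$.
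\end{itemize}
For the second estimator, \A4 and \A6 are replaced by the following.
\begin{itemize}
\item[\Ap4] \A4 holds, and the derivatives of $f$ of orders $1,\dots,\lfloor\alpha\rfloor$ are zero on $\partial Q$.
\item[\Ap6] \A6 holds with $[-1,1]$ in place of $[0,1]$.
\end{itemize}
Each of these is implied by its namesake in \cite{source}. That paper also assumes $\E[Y^4]<\infty$, a nonzero kernel moment of order $\lfloor\alpha\rfloor+1$, and a Vapnik--Chervonenkis condition \A8. Our central limit theorem for $T$ uses none of the three.

We write $K(v)=\prod_{\ell=1}^dk(v_\ell)$ and $K_h(v)=h^{-d}K(v/h)$, with $0<h\le1/2$.

\section{Estimation procedure and preliminary results}\label{sec:est}

Both estimators of \cite{source} have the form
\begin{equation}\label{eq:Tn}
T_n=\frac1n\sum_{i=1}^n(2Y_i-m_{n,i})\,m_{n,i},\qquad
m_{n,i}=\frac{\sum_{j\ne i}Y_jL(X_i,X_j)}{\sum_{j\ne i}L(X_i,X_j)},
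\end{equation}
where $m_{n,i}=0$ if the denominator vanishes. The weight $L$ depends on $h=h_n$ and satisfies, for $x,z\in Q$,
\begin{equation}\label{eq:L}
|L(x,z)|\le Ch^{-d}\,\ind_{\{\|z-x\|_\infty\le Ch\}},\qquad \int_QL(x,z)\,dz=1.
\end{equation}
Its \emph{bias function} is
\begin{equation}\label{eq:b}
b(x)=\int_QL(x,z)\phi_x(z)\,dz,\qquad\text{where }\phi_x=\bigl(m-m(x)\bigr)f.
\end{equation}
The probabilistic part of the proof is the following statement.

\begin{prop}\label{prop:main}
Assume \A1--\A3 and \eqref{eq:L}, with $f$ and $m$ continuous on $Q$. If $h\to0$, $nh^{2d}\to\infty$ and $\sqrt n\,\E[b(X)^2]\to0$, then $T_n=T_n^*+o_\P(n^{-1/2})$.
\end{prop}

It remains to check \eqref{eq:L} and to bound $b$ for the two weights.

\subsection{The one-sided estimator}

Let $x\mapsto A_x$ be a measurable map from $Q$ to a finite set of matrices, with $|\det A_x|=1$ and $x+A_x^{-1}[0,1/2]^d\subset Q$. The standard choice changes the sign of each coordinate $\ell$ for which $x_\ell>1/2$; see \cite{Bertin}. The estimator $\widehat T_n$ is \eqref{eq:Tn} with $L(x,z)=K_h(A_x(z-x))$. The substitution $z=x+hA_x^{-1}v$ gives, for bounded $\phi$,
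\begin{equation}\label{eq:cv1}
\int_QL(x,z)\phi(z)\,dz=\int K(v)\,\phi(x+hA_x^{-1}v)\,dv .
\end{equation}
The bound in \eqref{eq:L} is clear, and $\phi=1$ gives the normalization.

\begin{lem}\label{lem:one}
Under \A4--\A6, this weight satisfies $\sup_Q|b|\le Ch^\alpha$.
\end{lem}

\subsection{The reflection estimator}

For $a\in\{-1,0,1\}^d$, let the $\ell$th coordinate of $M^a(z)$ be $-z_\ell$, $z_\ell$ or $2-z_\ell$ according as $a_\ell=-1$, $0$ or $1$; see \cite{Pujol}. The estimator $\widetilde T_n$ is \eqref{eq:Tn} with $L(x,z)=\sum_aK_h(M^a(z)-x)$. The cubes $M^a(Q)$ tile $[-1,2]^d$. Let $\pi\colon[-1,2]^d\to Q$ be the folding map, defined by $\pi(M^a(z))=z$. Then
\begin{equation}\label{eq:cv2}
\int_QL(x,z)\phi(z)\,dz=\int K(v)\,\phi(\pi(x+hv))\,dv .
\end{equation}
This and the inequality $\|M^a(z)-x\|_\infty\ge\|z-x\|_\infty$ give \eqref{eq:L}.

Folding can create a kink in $m$ on the faces that the kernel crosses. Call the faces $\{x_\ell=0\}$ \emph{active} unless $k=0$ a.e.\ on $[-1,0]$, and the faces $\{x_\ell=1\}$ active unless $k=0$ a.e.\ on $[0,1]$. For an even kernel every face is active. Define
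\[
r=\min\bigl\{j\text{ odd},\ j\le\lfloor\alpha\rfloor:\ \partial_\ell^{\,j}m\not\equiv0\text{ on some active face }\{x_\ell=0\}\text{ or }\{x_\ell=1\}\bigr\},
\]
with $r=\infty$ if there is no such $j$. In that case we read $h^{2r+1}$ and $1/(4r+2)$ as $0$.

\begin{lem}\label{lem:two}
Under \A1, \Ap4, \A5 and \Ap6, this weight satisfies
\[
\sup_Q|b|\le Ch^{\min(\alpha,r)},\qquad \E[b(X)^2]\le C\bigl(h^{2\alpha}+h^{2r+1}\bigr).
\]
\end{lem}

\section{Central limit theorems}\label{sec:clt}

\begin{thm}[Central limit theorem]\label{thm:clt}
Assume \A1--\A3 and \A5 with $\alpha>d/2$. Let $h=n^{-\gamma}$ with $1/(4\alpha)<\gamma<1/(2d)$.

(i) Under \A4 and \A6, we have $\widehat T_n=T_n^*+o_\P(n^{-1/2})$ and
\begin{equation}\label{eq:clt}
\sqrt n\,(\widehat T_n-T)\xrightarrow[n\to\infty]{\mathcal L}\mathcal N\Bigl(0,\Var\bigl((2Y-m(X))m(X)\bigr)\Bigr).
\end{equation}

(ii) Under \Ap4 and \Ap6, the same is true of $\widetilde T_n$ provided that $\gamma>1/(4r+2)$.
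\end{thm}

The proviso in (ii) is absent from \cite{source}. It holds automatically if $\alpha\le3/2$, since then $\gamma>1/6$. It also holds automatically if the derivatives of $m$ vanish on $\partial Q$ as those of $f$ do, since then $r=\infty$. Whenever it fails, so does the conclusion.

\begin{prop}[Necessity of the proviso]\label{prop:sharp}
Keep the other assumptions of Theorem \ref{thm:clt}(ii), and let $\gamma\le1/(4r+2)$. Then \eqref{eq:clt} is false for $\widetilde T_n$. If $\gamma<1/(4r+2)$, then $\sqrt n\,(\widetilde T_n-T)\to-\infty$ in probability.
\end{prop}

The efficient influence function of $T$ is $(2y-m(x))m(x)-T$ \cite{DS}. An estimator is asymptotically efficient exactly when its error is the sample mean of this function up to $o_\P(n^{-1/2})$ \cite[Lemma 25.23]{vdV}. Theorem \ref{thm:clt} therefore also yields efficiency. For the index itself, let $\overline Y$ and $\overline{Y^2}$ be the sample means of $Y$ and $Y^2$.

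\begin{cor}[Central limit theorem for the index]\label{cor:S}
In either case of Theorem \ref{thm:clt}, let $T_n$ be the corresponding estimator, and suppose that $\E[Y^4]<\infty$ and $\Var(Y)>0$. Put
\[
S_n=\frac{T_n-(\overline Y)^2}{\overline{Y^2}-(\overline Y)^2},\qquad
\zeta=(1-S^X)(Y-\E[Y])^2-(Y-m(X))^2 .
\]
Then $\sqrt n\,(S_n-S^X)$ converges in law to $\mathcal N\bigl(0,\Var(\zeta)/\Var(Y)^2\bigr)$.
\end{cor}

\section{Comparison with existing proofs}\label{sec:comp}

\paragraph{The original proof}
The argument of \cite{source} follows \cite{DS}. We retain its starting identity, \eqref{eq:id} below, and the usual Taylor bound on the bias. We do not need its uniform deviation bounds, its separate risk bounds for the estimators of $f$ and $fm$, its linearization, or its fourfold sum for the variance of a $U$-statistic.

The error in part (ii) enters in the proof of \cite[Lemma A.2]{source}, where $m\circ\pi$ is treated as a $\mathcal C^\alpha$ extension of $m$. The sentence that introduces \Ap4 there mentions $fm$, although the assumption concerns only $f$. If it is imposed on $fm$ too, then $r=\infty$, and Theorem \ref{thm:clt}(ii) covers the whole range of bandwidths.

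\paragraph{Cross-fitting and stability}
Dette and Han \cite[Section 2.4]{DH} prove efficiency for a different, cross-fitted estimator of $S^X$. They use a fixed number of folds and assume convergence rates for the regression estimator. General results that allow leave-one-out evaluation \cite{Bayle} or no sample splitting \cite{Chen} rest on stability conditions. These would have to be verified here for a ratio whose denominator can be arbitrarily close to zero.

\paragraph{Linear smoothers}
Leave-one-out fits form a linear smoother with zero diagonal. The idea of comparing the cross term of such a smoother with its risk comes from the theory of cross-validation; see Li \cite{Li}, and Andrews \cite{Andrews} for heteroskedastic errors. Step 3 of Appendix \ref{app:prop} is a second-moment form of this idea. Our simplification consists in applying it to the ratio itself, on an event that depends only on the inputs.

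\paragraph{Reflection}
The role of odd boundary derivatives in the bias of reflection estimators is classical in density estimation \cite{CH}. Lemma \ref{lem:two} and Proposition \ref{prop:sharp} work out its effect on $\widetilde T_n$.

\section{A counterexample}\label{sec:ex}

Let $(V_1,\dots,V_p)$ be uniform on $[0,1]^p$, and take $X=(V_1,\dots,V_d)$ with $3\le d<p$ and $Y=V_1+V_p$. Then $f=1$, $m(x)=x_1+1/2$ and $\sigma^2=1/12$, so all the assumptions of \cite{source} on the model hold. Any $\alpha>d/2$ and any kernel give $r=1$, and any admissible bandwidth has $\gamma<1/(2d)\le1/6$. By Proposition \ref{prop:sharp}, $\sqrt n\,(\widetilde T_n-T)\to-\infty$ in probability.

For instance, take $d=3$, $\alpha=2$, $\gamma=1/7$ and the Epanechnikov kernel $k(v)=\frac34(1-v^2)_+$, which \cite{source} lists among those satisfying \A8. Formula \eqref{eq:cv2} gives $b(x)=h(1-t)^3(3+t)/8$ when $x_1=ht$ with $0\le t\le1$. It gives the opposite value when $x_1=1-ht$, and $0$ elsewhere. Hence $\sqrt n\,\E[b(X)^2]=\frac{11}{252}\,n^{1/14}$, which diverges.

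\appendix
\section{Proof of the results}

\subsection{Proof of Proposition \ref{prop:main}}\label{app:prop}

Write $\varepsilon_i=Y_i-m(X_i)$ and $\sigma_i^2=\sigma^2(X_i)$, and set
\[
D_i=\frac1{n-1}\sum_{j\ne i}L(X_i,X_j),\qquad
N_i=\frac1{n-1}\sum_{j\ne i}\bigl(Y_j-m(X_i)\bigr)L(X_i,X_j).
\]
Let $\Omega$ be the event that $|D_i-f(X_i)|\le c/2$ for all $i$. On $\Omega$ we have $D_i\ge c/2$ and $m_{n,i}-m(X_i)=N_i/D_i$. Define $\Delta_i=N_i/D_i$ on $\Omega$, and $\Delta_i=0$ off $\Omega$. Expanding \eqref{eq:Tn} gives
\begin{equation}\label{eq:id}
\sqrt n\,(T_n-T_n^*)=\frac2{\sqrt n}\sum_{i}\varepsilon_i\Delta_i-\frac1{\sqrt n}\sum_i\Delta_i^2\qquad\text{on }\Omega .
\end{equation}
Since $f$ is bounded, \eqref{eq:L} implies $\E[L(x,X)^2]\le Ch^{-d}$ and $\E[L(x,X)^4]\le Ch^{-3d}$.

\paragraph{Step 1: the denominators}
Given $X_i=x$, the variable $D_i$ is an average of $n-1$ independent copies of $L(x,X)$. By \eqref{eq:L} and the uniform continuity of $f$, its mean is within $c/4$ of $f(x)$ for large $n$, uniformly in $x$. An average of $q$ independent copies of a centered variable $\xi$ has fourth moment at most $q^{-3}\E[\xi^4]+3q^{-2}\E[\xi^2]^2$. As $nh^d\to\infty$, the fourth central moment of $D_i$ given $X_i$ is thus at most $C(nh^d)^{-2}$. Markov's inequality and a union bound give
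\[
\P(\Omega^c)\le Cn\,(nh^d)^{-2}=\frac{C}{nh^{2d}}\longrightarrow0 .
\]

\paragraph{Step 2: the squares}
Given $X_i=x$, the variable $N_i$ is an average of $n-1$ independent copies of $(Y-m(x))L(x,X)$. These have mean $b(x)$, and their second moment is at most $Ch^{-d}$ because $m$ and $\sigma^2$ are bounded. Hence
\begin{equation}\label{eq:risk}
\E\bigl[(N_i-b(X_i))^2\bigr]\le\frac C{nh^d},\qquad
\E[\Delta_i^2]\le\frac4{c^2}\,\E[N_i^2]\le C\Bigl(\E[b(X)^2]+\frac1{nh^d}\Bigr).
\end{equation}
By assumption the last bound is $o(n^{-1/2})$. So the last term of \eqref{eq:id} tends to $0$ in $L^1$.

\paragraph{Step 3: the cross term}
Let $\E'$ denote expectation given $X_1,\dots,X_n$. These variables determine $\Omega$ and the $D_i$, so
\[
\Delta_i=u_i+\sum_{j\ne i}w_{ij}\varepsilon_j,
\]
where $u_i$ and $w_{ij}$ depend only on $X_1,\dots,X_n$. Under $\E'$ the $\varepsilon_i$ are independent and centered, so the variables $\varepsilon_i$ and $\varepsilon_i\varepsilon_j$ ($i<j$) are pairwise orthogonal. Therefore
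\begin{align*}
\E'\Bigl[\Bigl(\sum_i\varepsilon_i\Delta_i\Bigr)^2\Bigr]
&=\sum_iu_i^2\sigma_i^2+\sum_{i<j}(w_{ij}+w_{ji})^2\sigma_i^2\sigma_j^2\\
&\le2\sum_i\sigma_i^2\Bigl(u_i^2+\sum_{j\ne i}w_{ij}^2\sigma_j^2\Bigr)
=2\sum_i\sigma_i^2\,\E'[\Delta_i^2].
\end{align*}
The first term on the right of \eqref{eq:id} thus has second moment at most $C\,\E[\Delta_1^2]$, which tends to $0$. Since $\P(\Omega)\to1$, the proposition follows. \qed

\subsection{Proof of the bias bounds}\label{app:bias}

The moment conditions on $k$ give $\int K(v)P(v)\,dv=P(0)$ for every polynomial $P$ of degree at most $\lfloor\alpha\rfloor$. Let $B$ be a box, $\phi\in\mathcal C^s(B)$ with $0<s\le\alpha$, and $A$ a matrix. Suppose that $x\in B$, and that $x+hAv\in B$ for almost every $v$ with $K(v)\neq0$. By Taylor's formula, $\phi(x+hAv)$ is within $Ch^s$ of such a polynomial with $P(0)=\phi(x)$. Hence
\begin{equation}\label{eq:taylor}
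\Bigl|\int K(v)\,\phi(x+hAv)\,dv-\phi(x)\Bigr|\le Ch^s,
\end{equation}
where $C$ depends only on $K$, $s$, $A$ and the H\"older constant of $\phi$. The functions $\phi_x=fm-m(x)f$ in \eqref{eq:b} satisfy $\phi_x(x)=0$ and are bounded in $\mathcal C^\alpha(Q)$ uniformly in $x$.

\begin{proof}[Proof of Lemma \ref{lem:one}]
Apply \eqref{eq:cv1} and \eqref{eq:taylor} to $\phi_x$, with $s=\alpha$ and $A=A_x^{-1}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:two}]
Put $s=\min(\alpha,r)$. Let $B\subset[-1,2]^d$ be the box obtained by extending $Q$ by one unit across each active face. For $x\in Q$, it contains $x+hv$ for almost every $v$ with $K(v)\ne0$.

We claim that $\phi\circ\pi\in\mathcal C^s(B)$ for $\phi\in\{f,m\}$. Let $|\beta|\le\lfloor s\rfloor$, so that $|\beta|<r$. On each unit cube of $B$ we have $\partial^\beta(\phi\circ\pi)=\pm(\partial^\beta\phi)\circ\pi$. Across a wall normal to the $\ell$th axis, the sign changes only if $\beta_\ell$ is odd. In that case $\partial_\ell^{\beta_\ell}\phi$ is zero on the corresponding active face, by \Ap4 or by the definition of $r$, and so is its tangential derivative $\partial^\beta\phi$. The derivatives therefore match across the walls. The H\"older bound follows by cutting a segment at the at most $2d$ walls, which proves the claim.

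Now \eqref{eq:cv2} and \eqref{eq:taylor}, applied to $\phi_x\circ\pi$, give $|b|\le Ch^s$ on $Q$. For $x\in[h,1-h]^d$ no folding occurs, and \eqref{eq:taylor} applied to $\phi_x$ gives $|b(x)|\le Ch^\alpha$. The rest of $Q$ has volume at most $2dh$. Hence $\E[b(X)^2]\le C(h^{2\alpha}+h^{2s+1})$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:clt}}\label{app:thm}

The conditions on $\gamma$ give $nh^{2d}\to\infty$ and $\sqrt n\,h^{2\alpha}\to0$, and in case (ii) also $\sqrt n\,h^{2r+1}\to0$. By Lemma \ref{lem:one} or Lemma \ref{lem:two}, Proposition \ref{prop:main} applies. The summands of $T_n^*$ are i.i.d.\ with mean $T$, and they have finite variance because $m$ and $\sigma^2$ are bounded. The classical central limit theorem and Slutsky's lemma give \eqref{eq:clt}. \qed

\subsection{Proof of the remaining results}\label{app:rest}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
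Here $r\le\lfloor\alpha\rfloor$. We first show that
\begin{equation}\label{eq:lower}
\liminf_{h\to0}\,h^{-2r-1}\,\E[b(X)^2]>0 .
\end{equation}
By symmetry we may assume that the face $\{x_1=0\}$ is active and that $\partial_1^rm\not\equiv0$ on it. Fix $t\in[0,1]$ and $x'\in(0,1)^{d-1}$. Put $x^0=(0,x')$, $x=(ht,x')$ and $y=x+hv$ with $v\in[-1,1]^d$. For small $h$, the map $\pi$ only replaces $y_1$ by $|y_1|$.

Let $P$ be the Taylor polynomial of $m$ of degree $r$ at $x^0$. By the minimality of $r$, its only term that is odd in $y_1$ is $\lambda y_1^r$, where $\lambda=\partial_1^rm(x^0)/r!$. Uniformly in $v$, we get
\[
m(\pi(y))-m(x)=P(y)-P(x)+2\lambda h^r(-t-v_1)_+^r+o(h^r).
\]
Also $f(\pi(y))=f(x^0)+o(h^r)$ by \Ap4, and $P(y)-P(x)$ integrates to $0$ against $K$. So \eqref{eq:cv2} gives
\[
h^{-r}b(ht,x')\longrightarrow2\lambda f(x^0)\,\psi(t),\qquad\psi(t)=\int_t^1k(-u)(u-t)^r\,du .
\]
The continuous function $\psi$ is not identically zero on $[0,1]$, because $\psi^{(r+1)}(t)=r!\,k(-t)$ a.e.\ and the face is active. Moreover $\lambda\ne0$ on a nonempty open set of $x'$. Since $\E[b(X)^2]\ge ch\iint b(ht,x')^2\,dt\,dx'$, Fatou's lemma yields \eqref{eq:lower}.

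We return to Appendix \ref{app:prop}. By Lemma \ref{lem:two}, $\sup_Q|b|\to0$, so \eqref{eq:risk} gives $\E[\Delta_1^2]\to0$. Steps 1 and 3 then still show that $\P(\Omega)\to1$ and that the cross term in \eqref{eq:id} is $o_\P(1)$. On $\Omega$ the $D_i$ are bounded above, so
\[
C\Delta_i^2\ge N_i^2\ge\tfrac12b(X_i)^2-(N_i-b(X_i))^2 .
\]
By \eqref{eq:risk}, $n^{-1/2}\sum_i(N_i-b(X_i))^2\to0$ in $L^1$. The variable $n^{-1/2}\sum_ib(X_i)^2$ has mean $\sqrt n\,\E[b(X)^2]$ and variance at most $\sup_Q|b|^4\to0$. Combining these facts with \eqref{eq:id} and \eqref{eq:lower}, we find $\eta>0$ such that
\[
\sqrt n\,(\widetilde T_n-T)\le\sqrt n\,(T_n^*-T)-\eta\sqrt n\,h^{2r+1}+o_\P(1).
\]
If $\gamma<1/(4r+2)$, the right side tends to $-\infty$ in probability. If $\gamma=1/(4r+2)$, then $\sqrt n\,h^{2r+1}=1$, and so
\[
\liminf_n\P\bigl(\sqrt n\,(\widetilde T_n-T)\le-\eta/2\bigr)>1/2.
\]
This excludes any centered normal limit.
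\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:S}]
Let $v_n=\overline{Y^2}-(\overline Y)^2$, so that $v_n=\frac1n\sum_i(Y_i-\E[Y])^2+O_\P(1/n)$. By Theorem \ref{thm:clt}, $\overline{Y^2}-T_n=\frac1n\sum_i\varepsilon_i^2+o_\P(n^{-1/2})$. Therefore
\[
v_n\,(S_n-S^X)=(1-S^X)\,v_n-\bigl(\overline{Y^2}-T_n\bigr)=\frac1n\sum_i\zeta_i+o_\P(n^{-1/2}),
\]
where $\zeta_i$ is the value of $\zeta$ at $(X_i,Y_i)$. The variable $\zeta$ is centered and square integrable, and $v_n\to\Var(Y)$ in probability. Slutsky's lemma completes the proof.
\end{proof}

\end{document}
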